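\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Fluctuations of the Range of a Random Walk with Internal States and of the Lorentz Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
N\'andori proved laws of large numbers and variance bounds for the number of sites visited by a random walk with finitely many internal states. We find the exact asymptotics of the variance and the limit law in every dimension $d\geq2$, using at most two moments of the steps. The internal states may form a countable set, and our moment condition on their return time is the best possible one for the limit laws. In the plane, the strong law is proved without a second moment. As an application, the number of obstacles hit by the periodic Lorentz process, with finite horizon or with two nonparallel corridors, is shown to fluctuate like the renormalized self-intersection local time of Brownian motion.
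\end{abstract}

\section{Introduction}

Sinai proposed random walks with internal states (RWwIS) as a probabilistic model of the Lorentz process, and Kr\'amli and Sz\'asz \cite{KS} proved their local limit theorem. With finitely many internal states the model only approximates the Lorentz process. With countably many it can describe the sequence of collisions exactly, so we work in that generality.

\begin{definition}
Let $E$ be finite or countable. A RWwIS is a Markov chain $(\eta_n,\varepsilon_n)$ on $\ZZ^d\times E$ whose transition probabilities are invariant under the translations of $\ZZ^d$.
\end{definition}

We take $d\ge2$ and $\eta_0=0$. Fix a state $o\in E$. For the walk started with $\varepsilon_0=o$, let $\tau$ be the first return time of $(\varepsilon_n)$ to $o$, and put
\[
X=\eta_\tau,\qquad A=\{\eta_0,\dots,\eta_{\tau-1}\}.
\]
The following three assumptions are always in force.
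\begin{enumerate}
\item[(i)] The chain $(\varepsilon_n)$ is irreducible and positive recurrent. Its stationary law is $\mu$, and $m=\EE\tau$.
\item[(ii)] The possible values of $X$ generate the group $\ZZ^d$.
\item[(iii)] If $\varepsilon_0\sim\mu$, then $\eta_1$ is integrable and has mean zero.
\end{enumerate}
Two more are imposed only where we say so.
\begin{enumerate}
\item[(iv)] $\EE|X|^2<\infty$. Then $\sigma=\operatorname{Cov}(X)/m$ is the covariance matrix of the Gaussian limit of $\eta_n/\sqrt n$.
\item[(v)] $\EE\Phi_d(\tau)<\infty$, with $\Phi_d$ as in the table below.
\end{enumerate}
Call the law of $\varepsilon_0$ \emph{admissible} if it is bounded by a multiple of $\mu$. If $E$ is finite, then every initial law is admissible, $\tau$ has all moments, and (iv) holds whenever the steps have finite variance.

As in \cite{N}, put $L_d(n)=|\{\eta_0,\dots,\eta_n\}|$, and write $E_d(n)$ and $V_d(n)$ for its mean and variance. Extending the work of Dvoretzky and Erd\H{o}s \cite{DE}, N\'andori \cite{N} found the asymptotics of $E_d(n)$ for finite $E$. He proved the strong law of large numbers and the bounds
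\[
V_d(n)=O(n^{1+2/d})\quad(d\geq3),\qquad V_2(n)=O\Big(\frac{n^2\log\log n}{\log^3n}\Big).
\]
In the plane he assumed three moments for the variance bound and four for the strong law. He left countable $E$ open. P\`ene \cite{P} obtained the mean and the strong law for the Lorentz process with finite horizon.

Our main result is that $(L_d(n)-E_d(n))/a_n$ converges in law under (v), together with (iv) if $d\le3$:
\[
\begin{array}{c|c|c|c}
 & a_n & \Phi_d(t) & \text{limit}\\ \hline
d=2 & n/\log^2n & t\log^2t & -4\pi^2\sqrt{\det\sigma}\;\Theta\\
d=3 & \sqrt{n\log n} & t^2/\log t & \mathcal N\big(0,\gamma_3^4/(2\pi^2\det\sigma)\big)\\
d\geq4 & \sqrt n & t^2 & \mathcal N(0,v_d),\ v_d>0.
\end{array}
\]
Here $\gamma_d=\lim L_d(n)/n$, and $\Theta$ is the renormalized self-intersection local time of a standard planar Brownian motion $\mathsf B$, formally
\[
\Theta=\iint_{0\le s<t\le1}\big(\delta_0(\mathsf B_t-\mathsf B_s)-\EE\delta_0(\mathsf B_t-\mathsf B_s)\big)\,ds\,dt.
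\]
If $\EE\tau^2<\infty$, the variances converge as well. In particular, we determine the asymptotics of $V_d(n)$, $d\geq 2$, for all the walks of \cite{N}. No function of smaller order can replace $\Phi_d$ in (v).

For independent steps these limit laws are due to Jain and Pruitt \cite{JP71,JP74} and Le Gall \cite{LG}, with an extension by Le Gall and Rosen \cite{LGR}. Baccara and Ishak \cite{BI} recently proved the planar one for the set swept out by a fixed finite set moving along a symmetric random walk. The range of a RWwIS is such a set too, but the moving set is random, unbounded and correlated with the step. For $d=2,3$ we compare its fluctuations with those of the range of the walk observed at the visits to $o$, to which the classical theorems apply. The comparison uses Le Gall's dyadic decomposition and a variant of the intersection estimates of \cite{LGR}. It needs no local limit theorem for the RWwIS.

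Section \ref{pre} contains the tools. Section \ref{high} treats $d\geq3$, and Section \ref{two} treats $d=2$. In Section \ref{lln} we prove the planar strong law without (iv), and give a necessary and sufficient condition for its classical form under (iv). Section \ref{lor} is about the Lorentz process. The optimality of (v) is proved in Section \ref{fin}.

\section{Preliminaries}\label{pre}

We write $\log t=\max(1,\ln t)$ and $\ol Y=Y-\EE Y$. The norm $\|\cdot\|_p$ is that of $\ell^p$, while $\|\cdot\|_{L^p}$ refers to random variables. Sets are identified with their indicators. The constants $c,C>0$ may change from line to line.

\subsection{Cycles}

Let $0\le T_0<T_1<\dots$ be the times at which $\varepsilon_n=o$. The pieces of the path between these times, translated to start at the origin, are i.i.d. We call them \emph{cycles}. They give independent copies $(\tau_k,X_k,A_k)$, $k\geq1$, of $(\tau,X,A)$. The random walk $S_k=X_1+\dots+X_k$ is the \emph{skeleton}. Put
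\[
\cW_{k,n}=\bigcup_{k<j\le n}(S_{j-1}+A_j),\qquad \cR_{k,n}=\{S_k,\dots,S_{n-1}\},
\]
and let $W_{k,n}$ and $R_{k,n}$ be the cardinalities. A first index $0$ is omitted.

Let $\rho=\max\{|x|:x\in A\cup\{X\}\}$. The expected sum of a function of the steps over a cycle is $m$ times its stationary mean. So (iii) gives $\EE\rho<\infty$ and $\EE X=0$. Also $|A|\le\tau$.

Our estimates of $\cW$ hold for any \emph{marked walk}. By this we mean an i.i.d. sequence $(X_k,A_k)$ in which $X$ is centered and satisfies (ii), and the \emph{mark} $A$ is a random finite set with $\PP(A\neq\emptyset)>0$, $\EE|A|<\infty$ and $\EE\rho<\infty$. The mark need not contain $0$.

\begin{lemma}\label{trunc}
Let $d\le3$, and let $Y\geq0$ be integer valued with $\EE\Phi_d(Y)<\infty$. Then
\[
n\EE[Y;Y>a_n]=o(a_n),\qquad n\EE[Y^p;Y\le a_n]=o(a_n^p)
\]
for $p=2$, and also for $p=3/2$ if $d=2$. Hence the sum of $n$ independent copies of $\ol Y$ is $o(a_n)$ in $L^1$.
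\end{lemma}

\begin{proof}
We have $\Phi_d(a_n)\asymp n$, and $t/\Phi_d(t)$ is eventually decreasing. So the first quantity is at most $Ca_n\EE[\Phi_d(Y);Y>a_n]$. The function $t^p/\Phi_d(t)$ eventually increases to infinity. Thus $na_n^{-p}Y^p1_{Y\le a_n}$ is at most $C\Phi_d(Y)$ and tends to zero, and dominated convergence applies. For the last claim, split each summand at $a_n$.
\end{proof}

\begin{lemma}\label{clock}
Let the initial law be admissible and $k=\lfloor n/m\rfloor$.

(a) If $\EE\tau^2<\infty$, then $\|T_0\wedge n\|_{L^2}=o(\sqrt n)$ and $\|L_d(n)-W_k\|_{L^2}=O(\sqrt n)$.

(b) If $d\le3$ and (v) holds, then $\|L_d(n)-W_k\|_{L^1}=o(a_n)$.
\end{lemma}

\begin{proof}
Shifting the time interval $[0,n]$ by $T_0$ changes the number of visited sites by at most $T_0\wedge n$. Therefore
\begin{equation}\label{time}
|L_d(n)-W_k|\le T_0\wedge n+|\ol\tau_1+\dots+\ol\tau_k|+m+1.
\end{equation}
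In the stationary case $\PP(T_0=t)=\PP(\tau>t)/m$. So for an admissible law $\EE(T_0\wedge n)^p\le C\EE[\tau(\tau\wedge n)^p]$. For $p=2$, dominated convergence gives (a). For $p=1$, the last expectation is at most $\EE[\tau^2;\tau\le a_n]+n\EE[\tau;\tau>a_n]$, and Lemma \ref{trunc} gives (b).
\end{proof}

\subsection{The skeleton}

Let $\phi$ be the characteristic function of $X$, and put
\[
p_n(x)=\PP(S_n=x),\quad u_n=\max_xp_n(x),\quad g_n=\sum_{k<n}p_k,\quad G(n)=\sum_{k\le n}p_k(0).
\]
Since $X$ is centered and generates $\ZZ^d$, it is not carried by an affine hyperplane. We have the standard bounds (see \cite[\S7]{Sp})
\begin{equation}\label{basic}
u_n\le C(n+1)^{-d/2},\qquad 1-\operatorname{Re}\phi(\theta)\geq c|\theta|^2\quad\text{on }[-\pi,\pi]^d.
\end{equation}
As $\|p_k\|_2\le u_k^{1/2}$, the norm $\|g_n\|_2$ is $O(\sqrt n)$ for $d=2$, $O(n^{1/4})$ for $d=3$, and $O(\log n)$ for $d\geq4$.

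The functions $e_j(x)=\PP(x\in A_1\setminus\cW_{1,j+1})$ decrease to a limit $e_\infty$. Decomposing according to the last $j\le n$ with $x\in S_{j-1}+A_j$ gives
\begin{equation}\label{last}
\PP(x\in\cW_n)=\sum_{k<n}(p_k*e_{n-1-k})(x),\qquad \EE W_n=\sum_{j<n}\|e_j\|_1.
\end{equation}
So $\EE W_n$ increases, while $\EE W_n/n$ decreases to $\gamma_A:=\|e_\infty\|_1$. By the subadditive ergodic theorem, $W_n/n\to\gamma_A$ almost surely. For the mark $\{0\}$ this constant is the escape probability $\gamma_S$ of the skeleton.

We shall use the following known results.

\begin{theorem}\label{known}
(a) (Jain--Pruitt \cite{JP72}) If $d=2$ and $S$ is recurrent, then $R_n/\EE R_n\to1$ almost surely.

(b) (Jain--Pruitt \cite{JP71,JP74}) If $d=3$ and $X$ has covariance matrix $\Gamma$, then
\[
\Var R_n\sim\frac{\gamma_S^4}{2\pi^2\det\Gamma}\,n\log n,\qquad \frac{\ol R_n}{\sqrt{\Var R_n}}\Rightarrow\mathcal N(0,1).
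\]

(c) (Le Gall \cite{LG}, Le Gall--Rosen \cite[\S\S2, 6]{LGR}) Let $d=2$ and $S_n/b_n\Rightarrow\mathcal N(0,\Gamma)$ with $\Gamma$ nonsingular. Suppose that $(b_n^2,h_n)$ is either $(n,\log n)$ or $(n\log n,\log\log n)$, and put $a_n=n^2/(b_nh_n)^2$. Then $u_n\le Cb_n^{-2}$ and
\[
\EE R_n\sim\frac n{G(n)}\sim2\pi\sqrt{\det\Gamma}\,\frac n{h_n},\qquad \frac{\ol R_n}{a_n}\Rightarrow-4\pi^2\sqrt{\det\Gamma}\;\Theta.
\]
\end{theorem}

In the first case of (c), $a_n$ is as in the table. The second case is needed only for the Lorentz process with infinite horizon.

\subsection{Intersections and reversed walks}

The next lemma is the dyadic decomposition of \cite{LG}.

\begin{lemma}\label{dyadic}
Let $D_{k,n}$ be a function of the terms $k+1,\dots,n$ of an i.i.d. sequence, the function depending only on $n-k$. Suppose that the \emph{defect} $D_k+D_{k,k+l}-D_{k+l}$ has $L^2$ norm at most $\delta_j$ whenever $1\le k,l\le2^j$. Then
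\[
\|\ol D_n\|_{L^2}\le\sqrt{2n}\,\Big(\|\ol D_1\|_{L^2}+\sum_{j\ge0:\,2^j<n}2^{-j/2}\delta_j\Big).
\]
\end{lemma}

\begin{proof}
Let $s_j=\max_{n\le2^j}\|\ol D_n\|_{L^2}$. Since $D_k$ and $D_{k,k+l}$ are independent, $s_{j+1}\le\sqrt2s_j+\delta_j$. Iterate this inequality.
\end{proof}

Our defects will be intersections of two consecutive parts of the path. Consider two marks $A,A'$ on the same walk, the triples $(X_k,A_k,A_k')$ being i.i.d. Build $\cW'$ from $A'$, and put
\[
B=A\cup A',\qquad \cV_{k,n}=\cW_{k,n}\cup\cW'_{k,n},\qquad \cZ_{k,n}=\cW_{k,n}\,\triangle\,\cW'_{k,n}.
\]
We say that cycle $j$ \emph{covers} $x$ if $x\in S_{j-1}+B_j$. For a random function $f$ on $\ZZ^d$ define
\[
N_1(f)^2=\sum_x\big(\EE f(x)\big)^2,\qquad N_2(f)^2=\sum_{x,y}\big(\EE f(x)f(y)\big)^2.
\]

Seen from $S_k$ and read backwards, the first $k$ cycles form a walk with the \emph{reversed} triple $(-X,A-X,A'-X)$, independent of the later cycles. We denote its objects by a tilde. Let $f$ and $f'$ be fixed linear combinations of $\cW,\cW',\cV,\cZ$. Expanding the square and applying the Cauchy--Schwarz inequality gives
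\begin{equation}\label{CS}
\EE\langle f_k,f'_{k,k+l}\rangle^2\le N_2(\widetilde f_k)\,N_2(f'_l).
\end{equation}
We use this only when $\EE|B|^{3/2}<\infty$, and then the sums converge absolutely by the next lemma. Reversal preserves $u_n$, $\|g_n\|_2$, $|B|$ and the laws of the cardinalities of the four sets, and it at most doubles $\rho$. Consequently, all bounds on $N_2$ below hold for the reversed triple as well.

\begin{lemma}\label{twopoint}
Let $\cU$ be $\cV$ or $\cZ$, and let $M_n(\cU)=\max_{k\le n}N_1(\cU_k)$. Let $\Delta_n(x,y)$ be the probability that one of the first $n$ cycles covers both $x$ and $y$. Then
\begin{align}
M_n(\cU)&\le\EE|\cU_1|+\sum_{j\geq0:\,2^j<n}u_{2^j}^{1/2}\max_{k\le2^j}\EE|\cU_k|,\label{M}\\
\|\Delta_n\|_2&\le\|g_n\|_2\,\EE|B|^{3/2},\label{Delta}\\
N_2(\cU_n)&\le2M_n(\cV)M_n(\cU)+\|\Delta_n\|_2.\label{N2}
\end{align}
\end{lemma}

\begin{proof}
In both cases $\cU_n\subset\cV_n$ and $\cU_n\subset\cU_k\cup\cU_{k,n}$. The function $\PP(\cdot\in\cU_{k,l})$ is the convolution of $p_k$ with $\PP(\cdot\in\cU_{l-k})$, so its $\ell^2$ norm is at most $u_k^{1/2}\EE|\cU_{l-k}|$. Cutting at $1,2,4,\dots$ gives (\ref{M}).

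Next, $\Delta_n\le\EE F_B$, where $F_B(x,y)=\sum_zg_n(z)1_B(x-z)1_B(y-z)$. For fixed $v=y-x$ this is the convolution of $g_n$ with $B\cap(B-v)$. Hence
\[
\|F_B\|_2^2\le\|g_n\|_2^2\sum_v|B\cap(B-v)|^2\le\|g_n\|_2^2\,|B|^3,
\]
and Minkowski's inequality gives (\ref{Delta}).

Let $H_x$ be the first cycle that covers $x$. The event $H_x=H_y\le n$ has probability at most $\Delta_n(x,y)$. If $H_x=k<H_y$ and $y\in\cU_n$, then $y\in\cU_{k,n}$. Thus
\[
\PP(x,y\in\cU_n,\ H_x<H_y)\le\sum_{k\le n}\sum_z\PP(H_x=k,S_k=z)\,\PP(y-z\in\cU_{n-k}).
\]
The $\ell^2$ norm in $y$ of the right side is at most $\PP(x\in\cV_n)M_n(\cU)$. Taking the norm in $x$ and adding the symmetric case proves (\ref{N2}).
\end{proof}

\section{Fluctuations in high dimensions}\label{high}

For $d\geq3$ the skeleton is transient. The range of the RWwIS contains that of the skeleton, so $L_d(n)/n\to\gamma_d:=\gamma_A/m>0$ almost surely.

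For any marked walk and $k\geq2$, the increment $S_{k-1}-S_1$ is independent of the cycles $1$ and $k$. Hence $\EE|A_1\cap(S_{k-1}+A_k)|\le(\EE|A|)^2u_{k-2}$. Summing over $k\geq j+2$, we get
\begin{equation}\label{ej}
\|e_j-e_\infty\|_1\le C(j+1)^{1-d/2}.
\end{equation}
If $\EE|B|^{3/2}<\infty$, then Lemma \ref{twopoint} and $\EE|\cV_k|\le k\EE|B|$ give
\begin{equation}\label{highN}
M_n(\cV)^2+N_2(\cV_n)\le\begin{cases}C\sqrt n,&d=3,\\ C\log^2n,&d\geq4.\end{cases}
\end{equation}
For $d\ge4$ this makes the range almost additive. For $d=3$ the intersections determine the fluctuations, and we shall have to compare them with those of the skeleton.

\begin{theorem}\label{thm4}
Let $d\geq4$ and $\EE\tau^2<\infty$. There is a constant $v_d\in(0,\infty)$ such that, for every admissible initial law,
\[
V_d(n)\sim v_dn,\qquad \frac{L_d(n)-E_d(n)}{\sqrt n}\Rightarrow\mathcal N(0,v_d).
\]
\end{theorem}

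\begin{proof}
By Lemma \ref{clock}(a) we may assume $T_0=0$. Put
\[
D_{k,n}=W_{k,n}-\gamma_d(T_n-T_k).
\]
Then $D_1\in L^2$ and $D_n/n\to0$ almost surely. By (\ref{last}) and (\ref{ej}), $\EE D_n=O(\log n)$. The defect is $|\cW_k\cap\cW_{k,k+l}|$. By (\ref{CS}) and (\ref{highN}), its $L^2$ norm is at most $C\log^2n$ for $k,l\le n$.

\emph{A fixed number of cycles.} Group the cycles into blocks of $\ell=2^i$. Apply Lemma \ref{dyadic} to the sequence of blocks and to $D_{q\ell}-\sum_{r\le q}D_{(r-1)\ell,r\ell}$. This vanishes for $q=1$, and we may take $\delta_j=C(i+j+1)^2$. An incomplete last block contributes $O(1)$ in $L^2$. Hence
\[
\limsup_{n\to\infty}\frac1{\sqrt n}\Big\|\ol D_n-\sum_{r\le n/\ell}\ol D_{(r-1)\ell,r\ell}\Big\|_{L^2}\le C2^{-i/2}(i+1)^2.
\]
The sum has i.i.d. terms. Letting $i\to\infty$, we see that $v=\lim\Var D_n/n$ exists and is finite, and that $D_n/\sqrt n\Rightarrow\mathcal N(0,v)$.

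\emph{A fixed number of steps.} Let $k=\lfloor n/m\rfloor$, and define $\nu_n$ by $T_{\nu_n}\le n<T_{\nu_n+1}$. Since $\EE\tau^2<\infty$, we have $\nu_n-k=O_\PP(\sqrt n)$ and
\[
|L_d(n)-\gamma_dn-D_{\nu_n}|\le\max_{j\le n+1}\tau_j=o_\PP(\sqrt n).
\]
Fix $K$ and let $k_0=k-\lceil K\sqrt n\rceil$. For large $n$ and $|j-k|\le K\sqrt n$,
\[
|D_j-D_{k_0}|\le|D_{k_0,j}|+|\cW_{k_0}\cap\cW_{k_0,k_0+n}|.
\]
The maximum over $j$ of the first term is $o_\PP(\sqrt n)$, because $D_i/i\to0$ almost surely. The second term is $O_\PP(\log^2n)$. It follows that
\[
L_d(n)-\gamma_dn-D_k=o_\PP(\sqrt n).
\]
The left side is at most $2|T_k-n|+1$ in absolute value, and $(T_k-n)^2/n$ is uniformly integrable. So the estimate holds in $L^2$ too. This proves the convergence of the laws and of $V_d(n)/n$, with $v_d=v/m$.

\emph{Positivity.} Let $t_x$ be the first $n$ with $L_d(n)=x$. If $v_d=0$, then $L_d(n)=\gamma_dn+o_\PP(\sqrt n)$, and by monotonicity
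\begin{equation}\label{conc}
t_x=x/\gamma_d+o_\PP(\sqrt x).
\end{equation}
As $\EE X=0$, the origin is a convex combination of finitely many values of $X$, and the weights can be taken rational. So $\PP(S_r=0)>0$ for some $r\geq1$. Cut the path into i.i.d. pieces of $r$ cycles. Some closed lattice path $\omega$, of length $|\omega|$, occurs as a piece with probability in $(0,1)$.

Form the \emph{reduced path} by shortening every maximal run of pieces equal to $\omega$ to a single copy. The numbers $U_1,U_2,\dots$ of deleted copies are i.i.d., nondegenerate and geometric, and they are independent of the reduced path. A deleted copy visits no new site. Therefore
\[
t_x=t_x'+|\omega|(U_1+\dots+U_{J_x}),
\]
where $t'_x$ is the corresponding time for the reduced path, and $J_x$ is the number of pieces $\omega$ it completes before $t'_x$. Since $t'_x\geq x-1$, the law of large numbers gives $\liminf J_x/x\geq c>0$ almost surely. The central limit theorem, applied conditionally on the reduced path, now yields
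\[
\limsup_{x\to\infty}\PP(|t_x-x/\gamma_d|\le\epsilon\sqrt x)\le C\epsilon.
\]
For small $\epsilon$ this contradicts (\ref{conc}).
\end{proof}

\begin{proposition}\label{comp3}
Consider a marked walk in $\ZZ^3$ with $\EE|A|^{3/2}<\infty$, and let $\kappa=\gamma_A/\gamma_S$. Then
\[
\Var\Big(W_n-\kappa^2R_n-\sum_{j\le n}|A_j|\Big)=O(n).
\]
\end{proposition}

\begin{proof}
Take any two marks $A,A'$ with $\EE|B|^{3/2}<\infty$ and $\gamma_A=\kappa\gamma_{A'}$. Put $f_{k,n}=1_{\cW_{k,n}}-\kappa1_{\cW'_{k,n}}$. We claim that
\begin{align}
N_1(f_n)&\le Cn^{1/12},\label{f1}\\
N_2(f_n)&\le Cn^{1/3}.\label{f2}
\end{align}
These bounds apply to $A'=\{0\}$ and to the corresponding reversed triple. The quantity in the proposition is constant for $n=1$, and its defect is
\[
|\cW_k\cap\cW_{k,k+l}|-\kappa^2|\cR_k\cap\cR_{k,k+l}|=\langle f_k,\cW_{k,k+l}\rangle+\kappa\langle\cR_k,f_{k,k+l}\rangle.
\]
By (\ref{CS}), (\ref{highN}) and (\ref{f2}), this has $L^2$ norm at most $Cn^{5/12}$ for $k,l\le n$. Since $5/12<1/2$, Lemma \ref{dyadic} gives the proposition.

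\emph{Proof of (\ref{f1}).} By (\ref{last}) and (\ref{ej}),
\[
\|\PP(\cdot\in\cW_n)-g_n*e_\infty\|_2\le C\sum_{k<n}(k+1)^{-3/4}(n-k)^{-1/2}\le C.
\]
The Fourier transform of $g_n$ is $(1-\phi^n)/(1-\phi)$. Parseval's identity and (\ref{basic}) give
\[
\|g_n(\cdot-w)-g_n\|_2^2\le C\int_{\mathbb R^3}\frac{\min(1,|w|^2|\theta|^2)}{|\theta|^4}\,d\theta\le C|w|.
\]
The left side is also at most $C\sqrt n$. Interpolating, $\|g_n(\cdot-w)-g_n\|_2\le C|w|^{1/3}n^{1/12}$. By H\"older's inequality,
\[
\sum_we_\infty(w)|w|^{1/3}\le\EE\big[|A|\rho^{1/3}\big]\le(\EE|A|^{3/2})^{2/3}(\EE\rho)^{1/3}<\infty.
\]
Hence $\|\PP(\cdot\in\cW_n)-\gamma_Ag_n\|_2\le Cn^{1/12}$. The same holds for $A'$, and the multiples of $g_n$ cancel in $\EE f_n$.

\emph{Proof of (\ref{f2}).} Consider only the first $n$ cycles. Call $(x,y)$ \emph{bad} if one cycle covers both points, or if three cycles with increasing indices cover $x,y,x$ or $y,x,y$. The expected number of triples of cycles covering $x,y,x$ is at most
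\[
\EE\sum_{w_1,w_2,w_3}g_n(x-w_1)\,g_n(y-x+w_1-X_1-w_2)\,g_n(x-y+w_2-X_2-w_3),
\]
where $w_i$ runs over $B_i$. Pass to the variables $x$ and $y-x$. Each summand then has $\ell^2$ norm at most $\|g_n\|_2\|g_n\|_4^2$, and $\|g_n\|_4\le\sum_ku_k^{3/4}<\infty$. Together with (\ref{Delta}), this shows that $\PP((x,y)\text{ is bad})$ has $\ell^2$ norm $O(n^{1/4})$.

For $F,F'\in\{A,A'\}$, let $\mathcal E^{F,F'}_{x,y}$ be the event that $x\in S_{k-1}+F_k$ and $y\in S_{l-1}+F'_l$ for some $k<l\le n$. Write $\cW^F$ for the set built from $F$. If $(x,y)$ is not bad, all cycles covering one of the points strictly precede all cycles covering the other. In that case
\[
1_{\cW_n^F}(x)\,1_{\cW_n^{F'}}(y)=1_{\mathcal E^{F,F'}_{x,y}}+1_{\mathcal E^{F',F}_{y,x}}.
\]
With $c_A=1$ and $c_{A'}=-\kappa$, we obtain
\[
|\EE f_n(x)f_n(y)-Q(x,y)-Q(y,x)|\le C\,\PP((x,y)\text{ is bad}),
\]
where $Q(x,y)=\sum_{F,F'}c_Fc_{F'}\PP(\mathcal E^{F,F'}_{x,y})$. Let $H_x^F$ be the first $k$ with $x\in\cW^F_k$. Conditioning at this cycle and summing over $F'$ gives
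\[
Q(x,y)=\sum_Fc_F\sum_{k\le n}\sum_z\PP(H_x^F=k,S_k=z)\,\EE f_{n-k}(y-z).
\]
Take norms first in $y$ and then in $x$. By (\ref{highN}) and (\ref{f1}),
\[
\|Q\|_2\le CM_n(\cV)\max_{k\le n}N_1(f_k)\le Cn^{1/4+1/12},
\]
which proves (\ref{f2}).
\end{proof}

\begin{theorem}\label{thm3}
Let $d=3$, assume (iv) and (v), and let the initial law be admissible. Then
\[
\frac{L_3(n)-E_3(n)}{\sqrt{n\log n}}\Rightarrow\mathcal N(0,v_3),\qquad v_3=\frac{\gamma_3^4}{2\pi^2\det\sigma}.
\]
If $\EE\tau^2<\infty$, then also $V_3(n)\sim v_3\,n\log n$.
\end{theorem}

\begin{proof}
Let $k=\lfloor n/m\rfloor$. Assumption (v) implies $\EE|A|^{3/2}<\infty$. Proposition \ref{comp3}, Lemma \ref{trunc} with $Y=|A|$, and Lemma \ref{clock} show that $\ol{L_3(n)}-\kappa^2\ol R_k$ is $o(a_n)$ in $L^1$. If $\EE\tau^2<\infty$, it is $O(\sqrt n)$ in $L^2$. Now apply Theorem \ref{known}(b), using $\kappa\gamma_S=m\gamma_3$ and $\det\Gamma=m^3\det\sigma$.
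\end{proof}

\section{Fluctuations in two dimensions}\label{two}

In this section and the next, $d=2$ and $A'=\{0\}$, so that $\cZ_n=\cW_n\triangle\cR_n$. A recurrent skeleton is likely to visit any point that it has come close to, and this makes $\cZ_n$ small. We first estimate its mean size. Lemma \ref{twopoint} then turns this first order estimate into a comparison of the fluctuations.

\begin{lemma}\label{sym}
For every marked walk in $\ZZ^2$,
\[
\EE|\cZ_n|\le Cn\,\EE\Big[(1+|A|)\min\Big(1,\frac{\log^2\rho}{G(n)^2}\Big)\Big].
\]
The constant depends only on the law of $X$, on two points $x_0,w_0$, and on a positive lower bound for $q=\PP(X=x_0,\,w_0\in A)$.
\end{lemma}

\begin{proof}
We first show that for all $k\geq0$,
\begin{equation}\label{avoid}
\pi_k(x):=\PP(x\notin\cR_k)\le\frac{C\log|x|}{G(k)},\qquad \PP(0\notin\cW_k)\le\frac C{G(k)}.
\end{equation}
We may assume $k\geq1$. Put $\lambda=e^{-1/k}$ and $g=\sum_j\lambda^jp_j$. Then $g\le g(0)$ and $g(0)\geq G(k)/e$. Fourier inversion and (\ref{basic}) give
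\[
g(0)-g(x)\le2g(0)-g(x)-g(-x)\le C\int_{[-\pi,\pi]^2}\frac{1-\cos\langle x,\theta\rangle}{|\theta|^2}\,d\theta\le C\log|x|.
\]
Any random time $H$ satisfies $\PP(H\geq k)\le2(1-\EE\lambda^H)$. For the hitting time of $x$ we have $\EE\lambda^H=g(x)/g(0)$, which gives the first bound.

For the second, consider the indices $j\geq1$ with $S_{j-1}=-w_0$, $X_j=x_0$ and $w_0\in A_j$. Let $H$ be the first of them, so that $0\in\cW_H$. Summing $\lambda^j$ over these indices and using the Markov property at $H$, we find
\[
q\lambda g(-w_0)=\EE\lambda^H\,\big(1+q\lambda g(-x_0)\big)\le\EE\lambda^H\,\big(1+q\lambda g(0)\big).
\]
Hence $1-\EE\lambda^H\le C/g(0)$, and (\ref{avoid}) is proved.

A point of $S_{j-1}+A_j$ outside $\cR_n$ is avoided by both the past and the future of the skeleton. Given the $j$th cycle, these events are independent. Thus
\[
\EE|\cW_n\setminus\cR_n|\le\sum_{j=1}^n\EE\sum_{w\in A}\pi_j(-w)\,\pi_{n-j}(w-X).
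\]
Counting the points of $\cR_n$ at their first visit, we similarly get
\[
\EE|\cR_n\setminus\cW_n|\le\sum_{j=0}^{n-1}\PP(S_j\notin\cR_j)\,\PP(0\notin\cW_{n-j}).
\]
Here $\PP(S_j\notin\cR_j)=\PP(S_1,\dots,S_j\neq0)\le1/G(j)$, by the renewal equation.

Put $\ell_j=\log\frac{n+1}{j+1}\geq1$. By (\ref{basic}), $G(n)\le G(j)+C\ell_j\le C\ell_jG(j)$. So by (\ref{avoid}), the $j$th term of either sum is at most $C\ell_j\ell_{n-j}$ times the expectation in the lemma. Finally, $\sum_{j\le n}\ell_j\ell_{n-j}\le\sum_{j\le n}\ell_j^2\le Cn$.
\end{proof}

Since $x\log y\le C(x\log x+y)$ and $\EE\rho<\infty$, the condition $\EE[|A|\log|A|]<\infty$ implies
\begin{equation}\label{Alog}
\EE[(1+|A|)\log\rho]<\infty.
\end{equation}
Also $\min(G,\log^2\rho/G)\le\log\rho$. So if (\ref{Alog}) holds and the skeleton is recurrent, Lemma \ref{sym} and dominated convergence give
\begin{equation}\label{Zsmall}
\EE|\cZ_n|=o\big(n/G(n)\big).
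\end{equation}

\begin{proposition}\label{comp2}
Consider a marked walk whose skeleton is as in Theorem \ref{known}(c).

(a) If $\EE|A|^2<\infty$, then $\|\ol W_n-\ol R_n\|_{L^2}=o(a_n)$.

(b) If $b_n^2=n$ and $\EE\Phi_2(|A|)<\infty$, then $\|\ol W_n-\ol R_n\|_{L^1}=o(a_n)$.

(c) $\Var R_n\sim16\pi^4\det\Gamma\;\EE\Theta^2\;a_n^2$.
\end{proposition}

\begin{proof}
For $t\le\infty$, let $A^t=A$ if $|A|\le t$, and $A^t=\emptyset$ otherwise. Put $\beta_t=\EE(1+|A^t|)^{3/2}$. We work with the mark $A^t$. By Lemma \ref{sym}, the estimate (\ref{Zsmall}) is uniform in all sufficiently large $t$, and so are the estimates that follow.

We have $\EE|\cZ_k|=o(k/h_k)$ and $\EE|\cV_k|\le Ck/h_k$. Moreover $u_k^{1/2}k/h_k\le C\sqrt{a_k}$, and $a_k$ is regularly varying of index $1$. So (\ref{M}) gives $M_n(\cV)\le C\sqrt{a_n}$ and $M_n(\cZ)=o(\sqrt{a_n})$. By (\ref{Delta}) and (\ref{N2}), uniformly in $k\le n$,
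\[
N_2(\cV_k)\le Ca_n+C\beta_t\sqrt n,\qquad N_2(\cZ_k)\le o(a_n)+C\beta_t\sqrt n.
\]

Let $D_n=W_n^t-R_n-\sum_{j\le n}|A^t_j|$, where $W^t$ is built from $A^t$. Then $D_1$ is constant, and the absolute value of the defect is at most
\[
|\cZ_k\cap\cV_{k,k+l}|+|\cV_k\cap\cZ_{k,k+l}|.
\]
Use (\ref{CS}) and the inequality $2\sqrt{xy}\le\epsilon x+y/\epsilon$. For each $\epsilon>0$, all $n$, and $k,l\le n$, the defect has $L^2$ norm at most $C\epsilon a_n+C_\epsilon\beta_t\sqrt n$. (The second term absorbs the finitely many small $n$, because $\beta_t\geq1$.) Lemma \ref{dyadic} yields
\begin{equation}\label{Dn}
\|\ol D_n\|_{L^2}\le C\epsilon a_n+C_\epsilon\beta_t\sqrt n\log n.
\end{equation}

For (a), take $t=\infty$ and note that $\sum_{j\le n}|A_j|$ has variance $O(n)$.

For (b), take $t=a_n$. Lemma \ref{trunc} with $p=3/2$ gives $\beta_t=o(\sqrt n/\log^3n)$, so (\ref{Dn}) shows that $\|\ol D_n\|_{L^2}=o(a_n)$. By the same lemma, $\sum_{j\le n}|A_j^t|$ has variance $o(a_n^2)$, and
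\[
\EE|W_n-W_n^t|\le n\EE[|A|;|A|>a_n]=o(a_n).
\]

Part (c) follows from Theorem \ref{known}(c) once we know that $\|\ol R_n\|_{L^4}\le Ca_n$. As in \cite{LGR}, order the first visits to four given points. The Markov property shows that $\PP(x_1,\dots,x_4\in\cR_n)$ has $\ell^2$ norm at most $24N_1(\cR_n)^4\le Ca_n^2$. The analogue of (\ref{CS}) for fourth powers then gives $\|\,|\cR_k\cap\cR_{k,k+l}|\,\|_{L^4}\le Ca_n$ for $k,l\le n$. Two independent centered variables with $L^4$ norms at most $s$ have a sum with $L^4$ norm at most $2^{3/4}s$. Hence $s_j=\max_{n\le2^j}\|\ol R_n\|_{L^4}$ satisfies $s_{j+1}\le2^{3/4}s_j+Ca_{2^j}$, and $s_j\le Ca_{2^j}$ follows.
\end{proof}

\begin{theorem}\label{thm2}
Let $d=2$, assume (iv) and (v), and let the initial law be admissible. Then
\[
\frac{\log^2n}{n}\big(L_2(n)-E_2(n)\big)\Rightarrow-4\pi^2\sqrt{\det\sigma}\;\Theta.
\]
If $\EE\tau^2<\infty$, then also
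\[
V_2(n)\sim16\pi^4\det\sigma\;\EE\Theta^2\,\frac{n^2}{\log^4n}.
\]
\end{theorem}

\begin{proof}
Let $k=\lfloor n/m\rfloor$. By Lemma \ref{clock} and Proposition \ref{comp2}, $\ol{L_2(n)}-\ol R_k$ is $o(a_n)$ in $L^1$, and in $L^2$ if $\EE\tau^2<\infty$. Since $\Gamma=m\sigma$, we have $a_k\sqrt{\det\Gamma}\sim a_n\sqrt{\det\sigma}$. Now apply Theorem \ref{known}(c) and Proposition \ref{comp2}(c).
\end{proof}

\section{The strong law in the plane}\label{lln}

The strong law can be derived from Lemma \ref{sym} without a variance bound. Accordingly, neither (iv) nor (v) is needed for it.

\begin{theorem}\label{slln}
Let $d=2$ and $\EE T_0<\infty$, as is the case for a fixed initial state.

(a) If $\EE[|A|\log|A|]<\infty$, then $L_2(n)/E_2(n)\to1$ almost surely. In particular, for finite $E$ the strong law holds under (i)--(iii) alone.

(b) Assume (iv). Then $L_2(n)\sim2\pi\sqrt{\det\sigma}\,n/\log n$ almost surely if and only if $\EE[|A|\log|A|]<\infty$.
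\end{theorem}

\begin{proof}
(a) We first show that $W_n/\EE W_n\to1$ almost surely. For a transient skeleton this follows from $\gamma_A\geq\gamma_S>0$. So let the skeleton be recurrent, and put $r_n=\EE R_n$. A site once visited receives on average at most $G(n)$ visits before time $n$, whence $r_n\geq n/G(n)$. By (\ref{Zsmall}), $\EE W_n\sim r_n$.

Let $n_j$ be the first $n$ with $G(n)\geq2^j$. Since
\[
2^j-1\le G(n_{j+1})-G(n_j)\le C\log(n_{j+1}/n_j),
\]
we have $n_{j+1}/n_j\to\infty$. The variable $|\cZ_{in_j}|$ is at most the sum of the i.i.d. variables $|\cZ_{(l-1)n_j,ln_j}|$, $l\le i$. The maximal ergodic inequality and Lemma \ref{sym} give
\[
\PP\Big(\sup_{i\geq1}\frac{|\cZ_{in_j}|}{in_j}>\frac\epsilon{2^j}\Big)\le\frac{2^j\,\EE|\cZ_{n_j}|}{\epsilon n_j}\le\frac C\epsilon\,\EE\big[(1+|A|)\min(2^j,2^{-j}\log^2\rho)\big].
\]
The sum of the minima over $j$ is at most $C\log\rho$. By (\ref{Alog}) and the Borel--Cantelli lemma, only finitely many of these events occur.

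For $n_{j+1}\le n<n_{j+2}$, let $n'\le n<n''$ be consecutive multiples of $n_j$. Almost surely, for large $n$, both $|W_{n'}-R_{n'}|$ and $|W_{n''}-R_{n''}|$ are at most
\[
\epsilon2^{-j}n''\le8\epsilon n/G(n)\le8\epsilon r_n.
\]
Also $n''/n'\to1$, so $r_{n''}/r_{n'}\to1$ by (\ref{last}). As $W_{n'}\le W_n\le W_{n''}$, Theorem \ref{known}(a) gives $W_n/r_n\to1$.

Now let $\nu_n$ be the number of cycles completed by time $n$, and $k=\lfloor n/m\rfloor$. Then $\nu_n/k\to1$ almost surely, and $W_{\nu_n}\le L_2(n)\le T_0+W_{\nu_n+1}$. Using (\ref{last}) again, we get $L_2(n)/\EE W_k\to1$ almost surely. By Scheff\'e's lemma, $W_n/\EE W_n$ is uniformly integrable. Since $L_2(n)\le T_0+W_{n+1}$ and $\EE W_{n+1}\le C\EE W_k$, it follows that $E_2(n)\sim\EE W_k$.

(b) Sufficiency follows from the above and Theorem \ref{known}(c). If $\EE[|A|\log|A|]=\infty$, then $\sum_k\PP(|A|>Kk/\log k)=\infty$ for every $K$. Hence $\limsup|A_k|\log k/k=\infty$ almost surely. But $L_2(T_k)\geq|A_k|$ and $T_k\sim mk$, so $\limsup L_2(n)\log n/n=\infty$.
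\end{proof}

\section{Visited obstacles in the Lorentz process}\label{lor}

Consider a $\ZZ^2$-periodic array of disjoint closed convex obstacles, with $C^3$ boundaries of nonvanishing curvature. Each cell has $I$ obstacles, of types $1,\dots,I$. A particle moves among them with elastic reflections. It starts from the normalized Liouville measure of the collision map on the obstacles of cell $0$. Let $\eta_n$ and $\iota_n$ be the cell and the type of the obstacle at the $n$th collision. Let $L(n)$ be the number of distinct obstacles hit at collisions $0,\dots,n$.

We assume either that the horizon is finite, or that there are two nonparallel corridors (infinite open strips free of obstacles). We take $b_n,h_n,a_n$ from the first case of Theorem \ref{known}(c) or from the second, respectively. Thus
\[
a_n=\frac n{\log^2n}\qquad\text{or}\qquad a_n=\frac n{\log n\,(\log\log n)^2}.
\]
We use three known facts.

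\begin{enumerate}
\item[(L1)] The steps of $\eta$ are stationary, ergodic, integrable and centered, and $\eta_n/b_n\Rightarrow\mathcal N(0,\sigma)$ with $\sigma$ nonsingular \cite{BSC,SV07}.

\item[(L2)] The collision map in the plane is conservative and ergodic \cite{Si,SV04,SV07}. In particular, almost every trajectory hits every obstacle.

\item[(L3)] The billiard on the torus has a Young tower with exponential tails, and $(\iota_0,\eta_1)$ is constant on the elements of its partition \cite{Y,Ch,SV07}; see also \cite[\S2]{MPT}.
\end{enumerate}

In detail, (L3) provides the following. There is a probability space $(Y,\mu_Y)$ with a metric of diameter at most $1$, and a countable partition $\{Y_\alpha\}$. A measure preserving map $F$ sends each $Y_\alpha$ bijectively onto $Y$. The inverse branches $F_\alpha^{-1}$ contract by a factor $\vartheta<1$, and their Jacobians $J_\alpha$ have $K$-Lipschitz logarithms, for some $K>0$. Each symbol $\alpha$ carries a word of length $r_\alpha$ in the alphabet $\{1,\dots,I\}\times\ZZ^2$, and this length has an exponential tail under $\mu_Y$.

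The law of $(\iota_n,\eta_{n+1}-\eta_n)_{n\geq0}$ is then obtained as follows. Choose $(\alpha,\ell)$, $0\le\ell<r_\alpha$, with probability proportional to $\mu_Y(Y_\alpha)$. Choose $y\in Y_\alpha$ according to $\mu_Y$. Concatenate the words along the itinerary of $y$ under $F$, and delete the first $\ell$ letters.

The next lemma is a regenerative representation of the kind found by Lalley \cite{La} for Gibbs states and by Korepanov \cite{Ko} for Young towers. We include the proof in the form we need.

\begin{lemma}\label{regen}
On an extended probability space, $(\iota_n,\eta_{n+1}-\eta_n)_{n\geq0}$ consists of an initial word of length $T_0$, followed by i.i.d. words independent of it. With these words as cycles, $\EE T_0^2$, $\EE\tau^2$ and $\EE\rho$ are finite.
\end{lemma}

\begin{proof}
Let $K'=2K/(1-\vartheta)$. Let $\mathcal C$ be the set of probability densities $\psi$ on $Y$ for which $\ln\psi$ is $K'$-Lipschitz. They satisfy $e^{-K'}\le\psi\le e^{K'}$.

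If $y$ has density $\psi\in\mathcal C$, then given $y\in Y_\alpha$ the point $Fy$ has a density $\psi_\alpha$ proportional to $(\psi\circ F_\alpha^{-1})J_\alpha$. The Lipschitz constant of $\ln\psi_\alpha$ is at most $\vartheta K'+K=K'-K$. Put $\delta=e^{-K'}K/K'$ and write
\begin{equation}\label{split}
\psi_\alpha=\delta+(1-\delta)\psi_\alpha'.
\end{equation}
The Lipschitz constant of $\ln\psi'_\alpha$ is at most $(K'-K)/(1-\delta e^{K'})=K'$, so $\psi_\alpha'\in\mathcal C$.

Run the following Markov chain on $\mathcal C$. From $\psi$, emit the symbol $\alpha$ with probability $\int_{Y_\alpha}\psi\,d\mu_Y$, and toss an independent coin with success probability $\delta$. Move to the density $1$ on success, and to $\psi'_\alpha$ otherwise. By (\ref{split}) and induction on the length of a cylinder, the emitted symbols have the law of the itinerary of a point with density $\psi$.

Start from $\psi=1$, but draw the first symbol and $\ell$ as prescribed in (L3). This produces the required law. The successes cut the sequence into independent pieces, identically distributed except for the first. Each piece has a geometric number of symbols. Given all the coins, each symbol except the very first equals $\alpha$ with probability at most $e^{K'}\mu_Y(Y_\alpha)$. The exponential tail of $r_\alpha$ thus gives $\EE T_0^2+\EE\tau^2<\infty$. The sum of the step lengths in a word is $\mu_Y$-integrable because $\EE|\eta_1|<\infty$, and this gives $\EE\rho<\infty$.
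\end{proof}

So $\eta$ is a RWwIS with countably many internal states, the state being the unread part of the current word.

\begin{theorem}\label{lorentz}
For the Lorentz process with finite horizon or with two nonparallel corridors,
\[
\frac{L(n)-\EE L(n)}{a_n}\Rightarrow-4\pi^2I\sqrt{\det\sigma}\;\Theta,\qquad \Var L(n)\sim16\pi^4I^2\det\sigma\;\EE\Theta^2\,a_n^2.
\]
Moreover, $L(n)\sim\EE L(n)\sim2\pi I\sqrt{\det\sigma}\,n/h_n$ almost surely.
\end{theorem}

\begin{proof}
Take the cycles of Lemma \ref{regen}. By the ergodic theorem, $\eta_n/n\to0$ almost surely, so $\EE X=0$. By stationarity it also follows that the oscillation of $\eta$ over a deterministic time interval of length $O(\sqrt k)$ is $o_\PP(\sqrt k)$. Since $T_k-mk=O_\PP(\sqrt k)$, we get $S_k=\eta_{\lfloor mk\rfloor}+o_\PP(\sqrt k)$. By (L1), $S_k/b_k\Rightarrow\mathcal N(0,m\sigma)$.

In particular, the group $\Lambda$ generated by the values of $X$ has a finite index $q$ in $\ZZ^2$. Identify $\Lambda$ with $\ZZ^2$ by choosing a basis. The skeleton is then as in Theorem \ref{known}(c), with $\sqrt{\det\Gamma}=m\sqrt{\det\sigma}/q$.

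For a type $i$ and a representative $z$ of a coset of $\Lambda$, define a mark $A^{i,z}$. It consists of those $x\in\Lambda$ for which the cycle, started in cell $0$, hits the obstacle of type $i$ in cell $z+x$. None of these $qI$ marks is almost surely empty, since otherwise infinitely many obstacles would never be hit, contrary to (L2). The number of obstacles hit in the first $k$ cycles is $\sum_{i,z}W_k^{i,z}$.

Let $k=\lfloor n/m\rfloor$. As in (\ref{time}), $L(n)$ differs from this sum by $O(\sqrt n)$ in $L^2$. Apply Proposition \ref{comp2}(a) and (\ref{Zsmall}) to each mark. We obtain
\[
\|\ol{L(n)}-qI\,\ol R_k\|_{L^2}=o(a_n),\qquad \EE L(n)\sim qI\,\EE R_k.
\]
Theorem \ref{known}(c) and Proposition \ref{comp2}(c) now give the limit law, the variance and the mean.

In both cases $\Var L(n)/(\EE L(n))^2=O(\log^{-2}n)$. By Chebyshev's inequality and the Borel--Cantelli lemma, the strong law holds along $n=\lfloor s^j\rfloor$ for each $s>1$. Monotonicity of $L$ extends it to all $n$ as $s\downarrow1$.
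\end{proof}

For finite horizon, the last assertion of the theorem is P\`ene's result \cite{P}.

\section{Final remarks}\label{fin}

It was anticipated in \cite{N} that a countable set of internal states might destroy the similarity to the simple random walk. The following example shows that it can, as soon as (v) is weakened.

\begin{proposition}
Let $d\geq2$ and $0\le\varphi(t)=o(\Phi_d(t))$. There is a RWwIS with bounded steps, started from $o$, which satisfies (i)--(iv) and $\EE\varphi(\tau)<\infty$, but for which $(L_d(n)-c_n)/a_n$ is not tight for any constants $c_n$.
\end{proposition}

\begin{proof}
We may assume $\varphi(t)\geq t$. Put $n(t)=\lceil\sqrt{\varphi(t)\Phi_d(t)}\,\rceil$. Then $\varphi(t)=o(n(t))$ and $n(t)=o(\Phi_d(t))$, so $t=o(n(t))$ and $a_{n(t)}=o(t)$. Choose odd integers $1<t_1<t_2<\dots$ so sparse that $n_j=n(t_j)$ satisfies
\[
\sum_j\varphi(t_j)/n_j<1,\qquad n_{j+1}\geq2n_j,\qquad t_j\le\sqrt{n_{j+1}}.
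\]
Let $\tau=t_j$ with probability $1/n_j$, and $\tau=1$ otherwise. A fair coin decides how the first $\tau-1$ steps of a cycle are spent: the walker either rests, or goes $(\tau-1)/2$ steps along the first axis and comes back. The last step is an independent simple random walk step. The internal states other than $o$ record the length of the cycle, the coin and the elapsed time. Then (i)--(iv) hold and $\EE\varphi(\tau)<\infty$.

Let $n=n_j$. With probability at least $c>0$, exactly one of the first $n$ cycles has length at least $t_j$, its length equals $t_j$, and its index is at most $n/(4m)$. Given this, Markov's inequality shows that for large $j$ it ends before time $n$ with probability at least $1/2$. On the resulting event, flip the coin of this cycle. This transformation preserves the law of the walk.

With the resting coin, the path up to time $n$ stays within distance $\max_{k\le n}|S_k|+\sqrt n=O_\PP(\sqrt n)$ of the origin. The other coin therefore adds at least $(t_j-1)/2-O_\PP(\sqrt n)$ sites, and $\sqrt n=o(t_j)$. So two variables with the law of $L_d(n)$ differ by at least $t_j/4$ with probability bounded away from zero. As $t_j/a_n\to\infty$, tightness is impossible.
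\end{proof}

\begin{enumerate}
\item In (ii) it is enough that $X$ generates a subgroup of finite index. One splits $A$ according to the cosets, as in the proof of Theorem \ref{lorentz}, and only the constants change.

\item The proposition concerns the limit laws. For $d\le3$ we do not claim that $\EE\tau^2<\infty$ is the weakest condition for the asymptotics of the variance.

\item Theorem \ref{lorentz} does not cover tables whose corridors are all parallel. There the two coordinates need different normalizations, and Theorem \ref{known}(c) does not apply to the skeleton.
\end{enumerate}

\end{document}
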